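\documentclass{amsart}

\usepackage[varg]{txfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\st}{\; | \;}
\newcommand{\EE}{\mathbb{E}}

\title{Uniform distribution, Schnorr randomness, and parity checks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real $x \in [0,1]$ is \emph{UD random} if $(a_j x)$ is uniformly distributed modulo one whenever $(a_j)$ is a computable sequence of distinct integers. Avigad showed that Schnorr randomness implies UD randomness. He also argued that Weyl's theorem holds relative to an effectively closed null set, so that UD randomness does not imply Kurtz randomness. Here both statements are proved by integrating a single function. Its Lebesgue integral is $\pi^2/6$, which gives the first. Its integral with respect to a measure defined by parity checks is finite, which gives the second. A change of null set cannot be avoided, because the one originally proposed contains no UD random real.
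\end{abstract}

\maketitle

\section{Introduction}
\label{introduction:section}

Write $\lambda$ for Lebesgue measure on $[0,1]$. Real numbers $x_0, x_1, \ldots$ are \emph{uniformly distributed modulo one} if, for each interval $I \subseteq [0,1]$, the proportion of the first $N$ terms with fractional part in $I$ tends to $\lambda(I)$. Our starting point is a theorem of Weyl \cite{weyl}.

\begin{theorem}
Let $a_0, a_1, \ldots$ be distinct integers. The reals $x$ for which $(a_j x)$ is not uniformly distributed modulo one form a Lebesgue null set.
\end{theorem}

Avigad \cite{avigad} calls $x \in [0,1]$ \emph{UD random} if it avoids this null set for every computable choice of $(a_j)$. His paper has two principal results, and the purpose of this note is to give a short treatment of both.

Section~\ref{schnorr:section} proves the first, that Schnorr random reals are UD random \cite[Theorem 2.1]{avigad}. The shortest earlier proof I know is in Nies's account of work with Figueira and Miller \cite[Theorem 5.5]{blog}, which also allows separated sequences of rationals. Both earlier proofs build a test from the sets on which exponential sums exceed chosen thresholds, and both need the measures of those sets to be computable. I work instead with the series of squared exponential sums that underlies Weyl's own argument. It is an integral test in the sense of Miyabe \cite{miyabe}, because $\pi^2/6$ is computable.

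The second result \cite[Theorem 3.1]{avigad} says that Weyl's theorem holds for the natural measure on the null set $C$ of reals whose binary digit at each position $2^{2r+1}$ repeats the digit at position $2^{2r}$. \emph{For this particular set the statement is false}: Theorem~\ref{counter:thm} below shows that no member of $C$ is UD random. As far as I know, this has not been pointed out before. In Section~\ref{parity:section} I show that the statement becomes true if the same positions are filled with the parity of all the preceding digits. This establishes the conclusion announced in \cite{avigad}, that Weyl's theorem holds relative to an effectively closed null set, and hence that a UD random real need not be Kurtz random.

Most of the simplification is in this second part. The plan in \cite{avigad} is to prove a rate of decay for Fourier coefficients by a case analysis, and then to apply a theorem of Lyons \cite{lyons}, which rests on one of Davenport, Erd\H{o}s, and LeVeque \cite{del}. That plan could be carried out with a Salem set in place of $C$, such as Kaufman's \cite{kaufman}, made effective by Marcone and Valenti \cite{marcone:valenti}. The proof below needs neither a rate of decay nor those two theorems, and its only trigonometric estimate is $|\sin t \sin 2t| \leq 4/5$. Pairing sines in this way is a familiar route to a weak form of Gelfond's bound for Thue--Morse sums \cite{gelfond}; see also \cite[Section 1]{bourgain}. The closest construction I know is that of Lai, Shi, and Xie \cite{lai:shi:xie}. They too replace a full set of digits by a subset with nearly the same exponential averages, using Weil's bound to obtain the much finer estimates that Salem sets require.

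\section{An integral test for UD randomness}
\label{schnorr:section}

We recall the definitions, for which \cite{downey:hirschfeldt} is a general reference. A subset of $[0,1]$ is \emph{effectively open} if it is the union of a computably enumerated family of relatively open intervals with rational endpoints, and its complement is then \emph{effectively closed}. A \emph{Schnorr test} consists of uniformly effectively open sets $G_j$ whose measures are uniformly computable and satisfy $\lambda(G_j) \leq 2^{-j}$. A real \emph{passes} the test if it lies outside some $G_j$, and is \emph{Schnorr random} if it passes all such tests. It is \emph{Kurtz random} if it lies in no effectively closed null set.

\begin{theorem}
\label{schnorr:thm}
If $x \in [0,1]$ is Schnorr random, then $x$ is UD random.
\end{theorem}

Put $e(t) = e^{2\pi i t}$. We use the classical Weyl criterion \cite[Chapter 1, Theorem 2.1]{kuipers:niederreiter}: $(x_j)$ is uniformly distributed modulo one if and only if $\frac1N \sum_{j<N} e(h x_j) \to 0$ for each integer $h \geq 1$. Given distinct integers $(a_j)$, define
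\[
 S_N(x) = \frac{1}{N} \sum_{j<N} e(a_j x), \qquad
 T(x) = \sum_{h \geq 1} \sum_{n \geq 1} 2^{-h} \, |S_{n^2}(hx)|^2 .
\]
For fixed $h \geq 1$ the functions $e(h a_j x)$ are orthonormal, so
\begin{equation}
\label{moment:eq}
 \int |S_N(hx)|^2 \, d\lambda(x) = \frac1N .
\end{equation}

\begin{lemma}
\label{finite:lemma}
If $T(x) < \infty$, then $(a_j x)$ is uniformly distributed modulo one.
\end{lemma}

\begin{proof}
For each $h \geq 1$ we have $S_{n^2}(hx) \to 0$. If $n^2 \leq N < (n+1)^2$, then $N - n^2 \leq 2n$, and so $|S_N(hx)| \leq |S_{n^2}(hx)| + 2/n$. Now apply the Weyl criterion.
\end{proof}

The next lemma is one direction of Miyabe's general characterization of Schnorr randomness \cite{miyabe}. For completeness I include the usual argument; compare \cite{miyabe:rute}.

\begin{lemma}
\label{test:lemma}
Let $g_0, g_1, \ldots$ be uniformly computable nonnegative functions on $[0,1]$ such that $\sum_n \int g_n \, d\lambda$ is finite and computable. Then there is a Schnorr test such that $\sum_n g_n(x) < \infty$ for every $x$ that passes it.
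\end{lemma}

\begin{proof}
Increasing $g_n$ by at most $2^{-n}$, we may take it to be a continuous piecewise linear function with rational vertices computed from $n$. Discard finitely many terms and group the rest, computably, into finite sums $F_1, F_2, \ldots$ with $\int F_k \, d\lambda \leq 4^{-k}$. Then $U_k = \{ x \st F_k(x) > 2^{-k} \}$ is an explicit finite union of rational intervals, open in $[0,1]$, and $\lambda(U_k) \leq 2^{-k}$. The sets $G_j = \bigcup_{k>j} U_k$ form a Schnorr test, since stopping the union at $k = l$ gives its measure to within $2^{-l}$. If $x \notin G_j$, then $F_k(x) \leq 2^{-k}$ for all $k > j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schnorr:thm}]
If $(a_j)$ is computable, the terms of $T$ are uniformly computable, and (\ref{moment:eq}) gives $\int T \, d\lambda = \sum_n n^{-2} = \pi^2/6$. So $T$ is finite at every Schnorr random real by Lemma~\ref{test:lemma}, and Lemma~\ref{finite:lemma} applies.
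\end{proof}

The uniform version \cite[Lemma 2.3]{avigad} takes no more work. Given a uniformly computable list of sequences of distinct integers, with associated functions $T_1, T_2, \ldots$, the function $\sum_i 2^{-i} T_i$ again has integral $\pi^2/6$. Thus one Schnorr test serves the whole list.

As Avigad observes, Kurtz randomness would not suffice in Theorem~\ref{schnorr:thm}. To see this, take $a_j = 2^j$. The set of $x$ such that $|S_N(x)| > 1/2$ for infinitely many $N$ is a $G_\delta$ containing the dyadic rationals, so it is comeager. The Kurtz random reals are also comeager, since closed null sets are nowhere dense. A real in both sets is Kurtz random and not UD random.

\section{UD random reals that satisfy parity checks}
\label{parity:section}

Generate a real $x = \sum_{k \geq 1} \xi_k 2^{-k}$ as follows. If $k$ has the form $2^{2r+1}$ with $r \geq 0$, let $\xi_k$ be the sum of the preceding digits modulo $2$. Choose all other digits by independent tosses of a fair coin. Let $\mu$ be the distribution of $x$.

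\begin{theorem}
\label{parity:thm}
The measure $\mu$ is carried by an effectively closed set of Lebesgue measure zero. For every sequence $(a_j)$ of distinct integers, computable or not, $(a_j x)$ is uniformly distributed modulo one for $\mu$-almost every $x$. In particular, $\mu$-almost every real is UD random and not Kurtz random.
\end{theorem}

Divide the positions into the blocks $B_0 = \{1,2\}$ and $B_r = \{ k \st 2^{2r-1} < k \leq 2^{2r+1} \}$ for $r \geq 1$. Under $\mu$ the blocks of digits are independent, and each is uniformly distributed over the strings with an even number of ones. Let $\mu_m$ be the distribution of $x$ when only the first $m$ blocks are chosen in this way, and all later digits are fair coin tosses. This is $\lambda$ conditioned on an event of probability $2^{-m}$, so
\begin{equation}
\label{density:eq}
 \mu_m \leq 2^m \lambda .
\end{equation}
The idea of the proof is that the first $m$ parity checks cost only this factor $2^m$, while the remaining ones have almost no effect on the integral of any exponential. Write $\hat\nu(u) = \int e(ux) \, d\nu(x)$.

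\begin{lemma}
\label{compare:lemma}
For all integers $u$ and $m \geq 0$, we have $|\hat\mu(u) - \hat\mu_m(u)| \leq 5 \, (4/5)^{2^m}$.
\end{lemma}

\begin{proof}
Let $p_r$ and $q_r$ be the averages of $\prod_{k \in B_r} e(u \xi_k 2^{-k})$ over the even strings and over all strings, respectively. With $\EE$ denoting the average over all strings, the even ones are selected by the weight $1 + \prod_{k \in B_r} (-1)^{\xi_k}$. Hence
\[
 |p_r - q_r| = \Bigl| \, \EE \prod_{k \in B_r} (-1)^{\xi_k} e(u \xi_k 2^{-k}) \Bigr|
 = \prod_{k \in B_r} \frac{|1 - e(u 2^{-k})|}{2}
 = \prod_{k \in B_r} |\sin (\pi u 2^{-k})| .
\]
Two adjacent factors contribute
\[
 |\sin t \sin 2t| = 2 |\cos t| \, (1 - \cos^2 t) \leq \frac{4}{3\sqrt3} < \frac45,
\]
so $|p_r - q_r| \leq (4/5)^{\ell_r}$, where $\ell_r = |B_r|/2$. The integers $\ell_r = 1, 3, 12, 48, \ldots$ are distinct, and $\ell_r \geq 2^r$.

By independence and bounded convergence, $\hat\mu(u) = \prod_r p_r$ and $\hat\mu_m(u) = \prod_{r<m} p_r \prod_{r \geq m} q_r$. All the factors have modulus at most $1$, so exchanging them one at a time gives
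\[
 |\hat\mu(u) - \hat\mu_m(u)| \leq \sum_{r \geq m} |p_r - q_r| \leq \sum_{\ell \geq 2^m} (4/5)^\ell = 5 \, (4/5)^{2^m}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parity:thm}]
Let $P_m$ be the set of reals with a binary expansion whose first $m$ blocks are even. It is a finite union of closed dyadic intervals, computable from $m$, with $\lambda(P_m) = 2^{-m}$ and $\mu(P_m) = 1$. So $\bigcap_m P_m$ is an effectively closed null set that carries $\mu$.

Now fix $(a_j)$. The function $|S_N(hx)|^2$ is the average of the $N^2$ exponentials $e(h(a_j - a_k)x)$ with $j,k < N$. By Lemma~\ref{compare:lemma}, followed by (\ref{density:eq}) and (\ref{moment:eq}),
\[
 \int |S_N(hx)|^2 \, d\mu \leq \int |S_N(hx)|^2 \, d\mu_m + 5 \, (4/5)^{2^m} \leq \frac{2^m}{N} + 5 \, (4/5)^{2^m} .
\]
For $N = n^2$, choose $m$ so that $\sqrt n \leq 2^m < 2 \sqrt n$. Then
\[
 \int T \, d\mu \leq \sum_{n \geq 1} \Bigl( 2 n^{-3/2} + 5 \, (4/5)^{\sqrt n} \Bigr) < \infty .
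\]
Thus $T$ is finite $\mu$-almost everywhere, and Lemma~\ref{finite:lemma} gives the second assertion. The third follows because only countably many sequences are computable.
\end{proof}

It remains to explain why the set $C$ of \cite{avigad} had to be replaced. Recall that it consists of the reals with a binary expansion in which $\xi_{2^{2r}} = \xi_{2^{2r+1}}$ for every $r$. Put
\[
 b_r = 2^{2^{2r} - 1}, \qquad c_r = 2^{2^{2r+1} - 1}.
\]
The four sequences $(b_r)$, $(c_r)$, $(c_r - b_r)$, and $(c_r + b_r)$ are computable and strictly increasing.

\begin{theorem}
\label{counter:thm}
For each $x \in C$, one of these four sequences $(a_r)$ is such that $(a_r x)$ is not uniformly distributed modulo one. Hence $C$ contains no UD random real, and Weyl's theorem fails for every probability measure on $C$.
\end{theorem}

\begin{proof}
Let $\beta_r = 2\pi b_r x$, $\gamma_r = 2 \pi c_r x$, and $w_r = \sin \beta_r \sin \gamma_r$. The number $\sin (2\pi \cdot 2^{k-1} x)$ is nonnegative if $\xi_k = 0$ and nonpositive if $\xi_k = 1$. So for $x \in C$ we have $0 \leq w_r \leq 1$, and therefore $w_r^2 \leq w_r$. On the other hand,
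\begin{align*}
 2 w_r & = \cos(\gamma_r - \beta_r) - \cos(\gamma_r + \beta_r), \\
 4 w_r^2 & = 1 - \cos 2\beta_r - \cos 2\gamma_r + \tfrac12 \cos 2(\gamma_r - \beta_r) + \tfrac12 \cos 2(\gamma_r + \beta_r).
\end{align*}
If all four sequences $(a_r x)$ were uniformly distributed modulo one, each cosine here would have limiting average $0$, by the Weyl criterion. The limiting averages of $w_r$ and $w_r^2$ would then be $0$ and $1/4$, contradicting $w_r^2 \leq w_r$. So the four exceptional sets cover $C$, and any probability measure on $C$ gives one of them positive mass.
\end{proof}

This obstruction is the one behind Piatetski-Shapiro's $H^{(2)}$-sets in the theory of sets of uniqueness; see \cite{kechris:louveau}. The calculation in \cite[Section 3]{avigad} goes wrong in the case where the frequency $u$ is an odd multiple of $2^{L-1}$, with $L = 2^{2(n+1)}$. There the product of the ``third and fourth terms'' is said to have modulus at most $4$. That product equals $2/(1+z)$, where $z = e(u/2^{2L})$, and $z$ is close to $-1$ when $u = 2^{2L-1} - 2^{L-1}$.

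\section{Closing comments}

Theorems~\ref{parity:thm} and~\ref{counter:thm} concern sets with the same free digits, and in both sets the remaining digits can be predicted with certainty. What differs is the number of digits that the prediction consults. One frequency can examine two positions at once, however far apart they are, but by the proof of Lemma~\ref{compare:lemma} every frequency has exponentially small correlation with the parity of a long block.

The blocks above were chosen to match the positions used in \cite{avigad}, and they are much longer than the argument needs. This suggests a question:
\begin{quote}
How slowly can the lengths of the blocks grow, if Weyl's theorem is to hold for the uniform measure on the reals that are even on every block?
\end{quote}

\end{document}
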